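# On finite groups generated by complex reflections of acyclic manifolds and Galois coverings of $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove that a finite group generated by complex reflections of an acyclic almost complex manifold, for example by holomorphic reflections of $\mathbb C^n$, is one of the unitary reflection groups of Shephard and Todd. It has a global fixed point whenever the manifold is compact or the action is algebraic. This solves the fixed point problem for reflection groups on smooth acyclic varieties, and determines the groups of the polynomial Galois coverings $\mathbb C^n\to\mathbb C^n$ in every dimension.*

## 1. Introduction

This paper compares the finite groups generated by nonlinear complex reflections with the linear ones classified by Shephard and Todd [ST]. Throughout, $M$ is a smooth almost complex manifold, possibly with boundary, which is acyclic (has the integral homology of a point). All actions are faithful and smooth and preserve the almost complex structure. A *reflection* is an element whose fixed point set has a component of complex codimension one.

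For reflections in real hypersurfaces the situation is classical: a finite reflection group of an acyclic manifold is a Coxeter group and has a fixed point (see [St], [D]). The proofs use the decomposition into chambers, which has no analogue in real codimension two.

A general finite group need not have a fixed point on an acyclic manifold. By Oliver [O], it acts on some disk without fixed points unless it has a normal series whose three factors are a $p$-group, a cyclic group and a $q$-group. For algebraic actions on $\mathbb C^n$, or on acyclic varieties, the existence of a fixed point is the *fixed point problem* ([K], [F]). The answer is positive for groups with such a series [PR], but most reflection groups do not have one.

Reflection groups arise in particular from Galois coverings $\mathbb C^n\to\mathbb C^n$. Bisi and Polizzi classified the polynomial ones for $n=2$ [BP1] and raised the problem for $n\ge3$ [BP2]. Their method needs a linearization of the group, and in general finite group actions on $\mathbb C^n$ are not linearizable, either algebraically [MMP] or holomorphically [DK]. As far as we know, even the list of groups had not been determined. Our main result is the following.

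**Theorem.** *Let $G$ be a finite group generated by reflections of an acyclic almost complex manifold $M$.*

*i) There is an isomorphism of $G$ with a unitary reflection group under which the reflections of $G$ correspond exactly to the linear reflections.*

*ii) Every irreducible factor of $G$ has a fixed point in $M$, except possibly a symmetric group $S_m$ with $m$ not a prime power.*

*iii) If every element of $G$ has a fixed point, then $G$ has a fixed point.*

Parts i) and ii) need no finiteness assumption on the action. The hypothesis of iii) holds in the two most familiar situations.

**Corollary 1.** *Suppose that $M$ is compact, or that $M$ is a smooth complex variety and the action is algebraic. Then every finite group generated by reflections of $M$ has a fixed point, and so is a reflection subgroup of ${\rm U}(n)$, $n=\dim_{\mathbb C}M$.*

**Corollary 2.** *Let $G$ be a finite group of holomorphic automorphisms of an acyclic complex manifold $M$. If $M/G$ is nonsingular, then $G$ is isomorphic to a unitary reflection group.*

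*The groups of the polynomial Galois coverings $\mathbb C^n\to\mathbb C^n$ are exactly the reflection subgroups of ${\rm U}(n)$. Each such covering is totally ramified at some point, and its germ there is holomorphically equivalent to a linear quotient map.*

We do not classify the coverings up to global equivalence. The proof of the Theorem uses the classification of the finite simple groups.

## 2. Preliminaries

Passing to the interior, we assume that $M$ has no boundary. We fix a $G$-invariant hermitian metric. A subgroup which fixes a point $x$ acts faithfully and unitarily on $T_xM$, and linearly near $x$. By Smith theory [Br, chapter III], the fixed point set $M^P$ of a $p$-group is $\mathbb Z_p$-acyclic. Hence it is nonempty and connected, and $H^1(M^P;\mathbb Z)=0$.

Applying this to a power of prime order of a reflection $s$, we see that $H=M^s$ is connected. We call $H$ the *mirror* of $s$, and its normal line at a point the *root line*. The elements fixing $H$ pointwise form a cyclic group $G_H$, which acts faithfully on the root lines.

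**Lemma 1.** *For each set $O$ of mirrors there is a linear character $\chi_O$ of the stabilizer $K$ of $O$ in $G$ with the following properties.*

*a) Let $g\in K$ fix $x$. If $x$ lies on no mirror in $O$, then $\chi_O(g)=1$. If $x$ lies on exactly one, then $\chi_O(g)$ is the eigenvalue of $g$ on its root line.*

*b) If $g\in K$ normalizes a $p$-subgroup $P$ and $\chi_O(g)\ne1$, then $M^P$ meets a mirror in $O$.*

*Proof.* For a mirror $H$, pull the normal bundle back to a tubular neighbourhood, and glue it to the trivial bundle over $M-H$ by means of the tautological section. This gives a complex line bundle with a section vanishing transversally along $H$ and nowhere else. With equivariantly chosen neighbourhoods, the tensor product over $H\in O$ is a $K$-line bundle with an invariant section.

Since $H^2(M;\mathbb Z)=0$, the section is a function $f$ with $f(gx)=c_g(x)f(x)$. Here $c$ is a cocycle with values in the group $\mathcal U$ of smooth functions $M\to\mathbb C^*$. Since $H^1(M;\mathbb Z)=0$, the group $\mathcal U/\mathbb C^*\cong C^\infty(M,\mathbb C)/\mathbb C$ is a complex vector space, so $H^1(K;\mathcal U/\mathbb C^*)=0$. After multiplying $f$ by an element of $\mathcal U$ we therefore have
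$$f(gx)=\chi_O(g)f(x)$$
for a character $\chi_O$. Evaluating or differentiating this equation at $x$ gives a).

If $f$ has no zero on $M^P$, then $f=e^h$ there, and $h\circ g-h$ is a constant logarithm of $\chi_O(g)$. This constant is zero because $g$ has finite order. This proves b). ∎

We write $\chi_H$ for $\chi_{\{H\}}$. Applying a) at a general point of a mirror $H$ shows that $\chi_O$ is injective on $G_H\cap K$ if $H\in O$, and trivial on it otherwise.

**Lemma 2.** *Let a reflection $s$ with mirror $H$ normalize a $p$-subgroup $P$. Then $M^P$ meets $H$. Moreover, either $M^P\subset H$, or $s$ centralizes $P$ and the root lines of $H$ at points of $M^P\cap H$ are tangent to $M^P$.*

*Proof.* By Lemma 1 b) there is a point $x\in M^P\cap H$. The tangent and normal spaces of $M^P$ at $x$ are $s$-invariant, so one of them contains the root line. If the normal space does, then $s$ is trivial on the connected manifold $M^P$. Otherwise $s$ is trivial on the normal space, while $P$ is trivial on the tangent space, so $s$ and $P$ commute. ∎

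Call two mirrors $H,H'$ *orthogonal* if they meet in a point where their root lines are orthogonal. Then $G_H$ and $G_{H'}$ commute. Conversely, by Lemma 2, the mirrors of two commuting reflections are equal or orthogonal.

A *reflection subgroup* is a subgroup generated by reflections. It is *irreducible* if its mirrors cannot be divided into two nonempty, mutually orthogonal sets. In general, the finest such division gives commuting irreducible subgroups, its *factors*.

We call an irreducible group *standard* if it has a fixed point, or if it has an isomorphism with some $S_m$ taking its reflections onto the transpositions. In both cases it is an irreducible unitary reflection group with the same reflections.

**Lemma 3.** *Suppose that the factors $W_1,\dots,W_k$ of a reflection subgroup $W$ are standard. Then $W$ is their direct product, so part i) of the Theorem holds for $W$. For each central element $z\ne1$ of $W$ there is a mirror $H$ of $W$ with $\chi_H(z)\ne1$.*

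*Proof.* Suppose that $z=z_1\cdots z_k$ is central, with $z_i\in W_i$ and, say, $z_1\neq1$. Then $z_1$ is central in $W_1$. So $W_1$ is not $S_m$ with $m\ge3$, and hence has a fixed point. There $z_1$ acts on the span of the root lines as a scalar $\lambda\ne1$. For a mirror $H$ of $W_1$, the character $\chi_H$ is trivial on the other factors. Thus $\chi_H(z)=\lambda$, and in particular $z\ne1$. Both assertions follow. ∎

We now recall the list of irreducible unitary reflection groups ([ST], [LT]). It consists of the cyclic groups, the groups $S_m$, the monomial groups $G(m,e,k)$ with $m,k\ge2$, and the exceptional groups $G_4,\dots,G_{37}$. The diagonal subgroup of $G(m,e,k)$ has rank at least $k-1$ and quotient $S_k$. The orders of the exceptional groups involve only primes $\le7$, and $G_{35}=W(E_6)$ is the only one with trivial centre. We need four further consequences of the list.

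**(S1)** The irreducible groups with trivial Fitting subgroup are $S_m$ ($m\ge5$) and $W(E_6)$. The direct product of one of these with a nontrivial cyclic group is not on the list.

**(S2)** The noncyclic irreducible groups generated by reflections of one odd prime order $r$ are $G_4,G_5,G_{16},G_{20},G_{25},G_{32}$. None is metabelian or has a nonabelian simple normal subgroup. The only noncentral normal $p$-subgroup with $p\ne r$ which occurs is the quaternion group $Q_8$, in $G_4$ and $G_5$.

**(S3)** The quasisimple subgroups of index two in irreducible groups are
$$A_m,\ \ {\rm SL}_2(5),\ \ 3.A_6,\ \ {\rm PSL}_2(7),\ \ {\rm PSU}_4(2),\ \ 6.{\rm PSU}_4(3),\ \ {\rm Sp}_6(2),\ \ 2.\Omega_8^+(2).$$
Every nonabelian composition factor of a unitary reflection group is a quotient of one of these.

**(S4)** If a unitary reflection group $R$ has an abelian, self-centralizing, minimal normal subgroup $T\ne R$, then $R/T\cong S_k$ for some $k$, and $T$ has rank at least $k-1$. Indeed, $R$ is irreducible and centreless, so it is some $G(m,e,k)$ (this includes $S_3$ and $S_4$), and $T$ is its diagonal subgroup.

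The main step of the proof is to show that every irreducible reflection group of $M$ is standard. We first control the Fitting subgroup through the invariant fixed point sets of normal $p$-subgroups, and then treat the semisimple part. This division is used for homology 4-spheres in [MZ]. Here Lemma 1 forces a reflection to induce an *outer* automorphism of a simple group, and such automorphisms can be examined case by case.

## 3. Proof of the Theorem (and of the Corollaries)

In 3.1–3.11, $G$ is an irreducible reflection group of $M$ which is not standard, of minimal order. Thus $G$ has no fixed point. By Lemma 3, every proper reflection subgroup is a unitary reflection group with the same reflections.

**3.1** *The Fitting subgroup of $G$ is its centre $Z$.*

Let $P$ be a normal $p$-subgroup. By Lemma 2, each mirror containing $M^P$ is orthogonal to each mirror not containing it. As $G$ is irreducible and has no fixed point, no mirror contains $M^P$. By Lemma 2 again, $P$ is central. Also, $M^P$ has a point lying on no mirror. So all characters $\chi_O$ are trivial on $P$, and hence on $Z$. This has two consequences:

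(1) $Z$ meets every proper reflection subgroup trivially.

(2) If $G=WZ$ for a reflection subgroup $W$, then $G=W$.

The first follows from Lemma 3. For the second, note that $W$ is normal. If $O$ is the orbit of a mirror $H$, then $\chi_O(G)=\chi_O(W)=\chi_O(W\cap G_H)$. Since $\chi_O$ is injective on $G_H$, we get $G_H\subset W$.

**3.2** *Let $s$ be a reflection of prime order $r$. Then the conjugates of $s$ generate $G$.*

Otherwise they generate a proper normal subgroup, whose Fitting subgroup is trivial by (1). By (S1), its factors $W_1,\dots,W_k$ are of type $S_m$ ($m\ge5$) or $W(E_6)$. Let $t$ be any reflection of $G$.

Suppose that $t$ normalizes $W_1$. It preserves the reflections of $W_1$, so it acts as an inner automorphism. Thus $t=wc$ with $w\in W_1$ and $\langle W_1,t\rangle=W_1\times\langle c\rangle$. Assume that $w$ and $c$ are both nontrivial. If this group is proper, it is irreducible, against (S1). If it is $G$, then $c\in Z$, against (2). So $t$ lies in $W_1$ or centralizes $W_1$.

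Suppose that $t$ does not normalize $W_1$, and let $t^j$ be its first power which does. If $t^j\in W_1$, then $t^j\in W_1\cap W_1^t=1$. So in any case $t^j$ centralizes $W_1$. Take two distinct commuting reflections in $W_1$. Their conjugates under $\langle t\rangle$ generate an abelian 2-group, which has a common fixed point with $t$ by Lemma 2. At this point $t$ permutes a set of mutually orthogonal lines with two nontrivial orbits. This is impossible for a reflection.

Hence every reflection lies in $W_1$ or centralizes it. No mirror carries reflections of both kinds, because $W_1$ is centreless. Irreducibility gives $G=W_1$, a contradiction.

It follows that all mirrors are conjugate, since the character of a second orbit would be trivial on $G$. The character $\varepsilon$ of the set of all mirrors has order $r$. So each $G_H$ has order $r$, and every reflection is conjugate to a power of $s$.

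**3.3** *The quotient $\Gamma=G/Z$.*

The group $\Gamma$ is nontrivial and has trivial Fitting subgroup. The character $\varepsilon$ descends to $\Gamma$. We call the images of reflections again reflections. By (1), every proper subgroup of $\Gamma$ generated by reflections is a unitary reflection group with the same reflections. The following property will be used repeatedly.

**(A)** *If $s$ normalizes an abelian subgroup $T$ of $\ker\varepsilon\subset\Gamma$, then $[T,s]$ is cyclic if $r=2$, and trivial if $r$ is odd.*

Put $T_0=[T,s]$. All elements of $sT_0$ are conjugate to $s$, so $T_0\langle s\rangle$ is a metabelian unitary reflection group. In such a group, pairwise commuting reflections with different mirrors are independent.

If $r$ is odd, the group is elementary abelian by (S2). For $1\ne x\in T_0$, the reflections $s,sx,sx^2$ have the same value under $\varepsilon$, hence different mirrors. But $s\cdot sx^2=(sx)^2$.

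If $r=2$, then $s$ inverts $T_0$. Suppose that $T_0$ contains $E\cong\mathbb Z_\ell\times\mathbb Z_\ell$ with $\ell$ prime. For $\ell=2$, the coset $sE$ consists of four commuting reflections with product 1. For odd $\ell$, the element $s$ exchanges at least two pairs of weight spaces of $E$, so it is not a reflection. This proves (A).

**3.4** *$\Gamma=L\langle s\rangle$, where $L$ is nonabelian simple and $s$ is an outer automorphism of $L$.*

Let $L_1,\dots,L_k$ be the simple factors of the socle of $\Gamma$. Each contains a four-group. If $s$ moved $L_1$, the product of the $\langle s\rangle$-conjugates of such a four-group would violate (A). So every $L_i$ is normal in $\Gamma$, and by 3.2 none is centralized by $s$.

The group $L_1\langle s\rangle$ is generated by the $L_1$-conjugates of $s$. Suppose that it is proper. Then it is an irreducible unitary reflection group. By (S2), $r=2$, and by (S3), ${\rm Out}(L_1)$ is abelian.

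If $k=1$, then $\Gamma/L_1$ is abelian, so $\Gamma=L_1\langle s\rangle$ after all. If $k>1$, the Baer–Suzuki theorem gives an element $u\in L_2$ of odd prime order inverted by $s$. The group $(L_1\times\langle u\rangle)\langle s\rangle$ is again a proper irreducible reflection group. Its normal subgroup $\langle u\rangle$ is generated by a product of two reflections, so its rank is at most two. But ${\rm U}(2)$ contains no finite nonabelian simple group. This proves the claim.

**3.5** *Four more properties of $\Gamma$.*

**(B)** *If $r=2$ and $s$ normalizes but does not centralize a proper quasisimple subgroup $K$ of $L$, then $K$ is on the list (S3).*

This holds because $K\langle s\rangle$ is generated by the $K$-conjugates of $s$.

**(C)** *If $r=2$ and $s$ inverts an element of odd prime order $\ell$, then this element is conjugate in $\Gamma$ to none of its powers other than itself and its inverse.*

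By (1), the element lifts to a product $u=ss'$ of two reflections of $G$, of order $\ell$. Suppose that $u^g=u^kz$ with $z\in Z$. The $\ell$-group $\langle u,u^g\rangle$ has a fixed point. By Lemma 2, this point is fixed by $s,s',s^g,s'^g$. These therefore generate a proper subgroup containing $z$, and so $z=1$. The nontrivial eigenvalues of $u$ along the connected set $M^u$ are a pair $\zeta^{\pm1}$, and $u^g$ has the same ones. Hence $k\equiv\pm1 \pmod\ell$.

**(D)** *Every Sylow subgroup of $L$ normalizes a nontrivial proper reflection subgroup of $\Gamma$.*

Lift it to a Sylow subgroup $P$ of $\ker\varepsilon\subset G$. By the Frattini argument, $\varepsilon$ is nontrivial on $N_G(P)$. By Lemma 1 b), some $x\in M^P$ lies on a mirror. Take the group generated by the reflections fixing $x$.

**(E)** *If $r=2$, then $C_L(s)$ has a nontrivial normal subgroup which is a unitary reflection group generated by involutions. If $C_L(s)$ is almost simple, this subgroup is $S_m$ or $W(E_6)$.*

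By Glauberman's $Z^*$-theorem [G], $s$ commutes with another of its conjugates. So the reflections commuting with $s$ generate a group $\langle s\rangle\times W$ with $W\ne1$. The group $W$ embeds as a normal subgroup in $C_\Gamma(s)/\langle s\rangle\cong C_L(s)$. The last assertion is (S1).

In 3.6–3.10 we show that $\Gamma$, with its reflections, is the Coxeter group $S_m$ or $W(E_6)$. We may conjugate $\Gamma$ and $s$ inside ${\rm Aut}(L)$ whenever this is convenient.

**3.6** *Suppose that $L$ is alternating, sporadic, or ${\rm PSU}_4(2)\cong{\rm PSp}_4(3)$.* Then $r=2$.

Let $\Gamma=S_m$, so that $s$ is a product of an odd number $j$ of disjoint transpositions. Suppose that $j\ge3$. If $s$ fixes a letter, it inverts a 5-cycle. If $m=2j\ge10$, it inverts a product of two 5-cycles. Both contradict (C). So $s$ is a transposition, up to the outer automorphism of $S_6$. The only other possibility with alternating socle is $\Gamma={\rm PGL}_2(9)$, which is excluded in 3.10.

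If $L={\rm PSU}_4(2)$, then $\Gamma=W(E_6)$. Outside $L$ there are two classes of involutions: the usual reflections, and the products of three orthogonal ones. An element of the second class inverts the subgroup $(\mathbb Z_3)^3$ of $W(A_2)^3$, against (A).

Twelve sporadic groups have outer automorphisms. The facts we use about them are in [C]. For $L=J_2$, $McL$ or $Suz$, the group $C_L(s)$ is ${\rm PGL}_2(7)$, $M_{11}$, $J_2.2$ or $M_{12}.2$, against (E). For the other nine, choose a prime $\ell$ as follows.

| $L$ | $M_{12}$, $M_{22}$, $HS$ | $Fi_{22}$ | $He$ | $J_3$, $HN$ | $Fi_{24}'$ | $O'N$ |
|---|---|---|---|---|---|---|
| $\ell$ | 11 | 13 | 17 | 19 | 29 | 31 |

A Sylow $\ell$-subgroup $Q$ has order $\ell$, and $N_\Gamma(Q)$ is the Frobenius group of order $\ell(\ell-1)$. Let $W$ be normalized by $Q$ as in (D). If $Q\not\subset W$, then $Q$ fixes only the identity of $W$. The sets $W\cap L$ and $W-L$ would then have sizes congruent to 1 and 0 modulo $\ell$, although these sizes are equal. So $Q\subset W$.

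Since $\ell\ge11$, either $W$ contains $S_\ell$, or it has a factor $G(m,e,k)$ with $\ell\mid m$. In the second case a reflection inverts an element of order $\ell$, against (C). The first case is impossible for $Fi_{22}$, which has no element of order 35. For the other groups it is impossible because $\ell!$ does not divide $|\Gamma|$.

**3.7** *From now on $L$ is of Lie type over $\mathbb F_q$, of characteristic $p$.*

By 3.6 we may assume that $L$ is not $A_5$, $A_8$ or ${\rm PSU}_4(2)$. We regard ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as ${\rm PSL}_2(9)$, ${\rm PSU}_3(3)$ and ${\rm PSL}_2(8)$. The Tits group has no outer automorphism of prime order. A superscript $\pm$ distinguishes untwisted and twisted forms.

The element $s$ is a diagonal, graph, field or graph-field automorphism. In the last two cases it is conjugate to a standard one [GLS, 2.5.13 and 4.9.1], and we treat these now.

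If $s$ is the exceptional graph-field involution of ${\rm Sp}_4(q)$, $F_4(q)$ or $G_2(q)$, then $C_L(s)$ is an almost simple Suzuki or Ree group, against (E). Otherwise $s$ normalizes the highest root subgroup $X\cong\mathbb F_q$ (for Suzuki and Ree groups, the centre of a Sylow $p$-subgroup), and $|[X,s]|=q^{(r-1)/r}$. By (A), $r=2$ and $q=p^2$.

If $L={\rm PSL}_2(p^2)$, then $s$ inverts an element of order $p$ which is conjugate to all its nontrivial powers. By (C), $p=3$, and $\Gamma=S_6$ was treated in 3.6. In all other cases $s$ normalizes the proper subgroup ${\rm SL}_2(p^2)$ belonging to the highest root, so $q=4$ by (B).

A field automorphism now violates (A) on a product of two commuting root subgroups. For a graph-field automorphism of ${\rm PSL}_3(4)$ we have $C_L(s)=(\mathbb Z_3)^2\rtimes Q_8$. Its nine involutions are conjugate and invert $(\mathbb Z_3)^2$, so they cannot be linear reflections, against (E). For the other graph-field automorphisms, $C_L(s)$ is almost simple with socle of odd index, again against (E).

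So $s$ is a diagonal or graph automorphism. We also record:

**(P)** *If $r\ne p$, then $s$ normalizes a proper parabolic subgroup of $L$.*

Let a Sylow $p$-subgroup $U$ normalize $W$ as in (D). The group $Y=WU\cap L$ is proper in $L$, since $W$ is not normal in $\Gamma$. By Tits' lemma, a proper overgroup of $U$ lies in a proper parabolic subgroup, so $O_p(Y)\ne1$. By the Borel–Tits theorem, the normalizer in ${\rm Aut}(L)$ of a nontrivial $p$-subgroup normalizes a proper parabolic subgroup [GLS, sections 2.6 and 3.1]. Since $W$ normalizes $O_p(Y)$ and contains a conjugate of $s$, this proves (P).

**3.8** *Suppose that $r$ is odd.*

Then $s$ is a diagonal automorphism of ${\rm PSL}_n^\pm(q)$ or $E_6^\pm(q)$, or a triality automorphism of ${\rm P}\Omega_8^+(q)$ or ${}^3D_4(q)$.

If $r=p$, then $s$ is a triality automorphism. By Sylow's theorem we may assume $s\in U\gamma$, with $\gamma$ standard. The roots of $D_4$ of height at least three give an abelian normal subgroup of $U\langle\gamma\rangle$. On its layer of height three, $s$ acts as $\gamma$ does, hence nontrivially. This contradicts (A).

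So $r\ne p$. By (P), $s$ normalizes the unipotent radical $Q$ of a proper parabolic subgroup, and by (A) it centralizes $Z(Q)$. Recall that $C_{{\rm Aut}(L)}(Q)\subset Q$. If $L={\rm PSL}_n(q)$, we may take the parabolic subgroup maximal. Then $Q$ is abelian, a contradiction.

In the remaining cases $Z(Q)$ contains a long root subgroup $X$. So $s$ normalizes $P=N_L(X)$ and $E=O_p(P)$, and $[E,s]\neq1$. The group $E$ is special with centre $X$, and $[x,E]=X$ for all $x\in E-X$.

Let $R$ be generated by the $P$-conjugates of $s$, and let $R_1$ be its factor containing $s$. By coprime action, the $E$-conjugates of $s$ form a single class in the group $[E,s]\langle s\rangle$ which they generate. So they all lie in $R_1$, and $E$ normalizes $R_1$. Moreover $E\cap R_1$ is a noncentral normal $p$-subgroup of $R_1$, and hence is $Q_8$ by (S2). Being normal in $E$, it contains $X$. Thus $q=2$.

Every $P$-conjugate of $R_1$ contains $X$ and so equals $R_1$. Therefore $E/X$ has a $P$-submodule of order four. But for ${\rm PSU}_n(2)$ with $n\ge6$, $E_6^\pm(2)$, $\Omega_8^+(2)$ and ${}^3D_4(2)$, the module $E/X$ is irreducible of order at least $2^8$. This excludes odd $r$.

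**3.9** *Suppose that $r=2$.*

First let $s$ be a graph automorphism of ${\rm PSL}^\pm_n(q)$ with $n$ odd, in any characteristic. There is one class of such involutions in ${\rm Aut}(L)$, and its members invert a cyclic torus of order $(q^n\mp1)/(q\mp1)$ in ${\rm PGL}_n^\pm(q)$. By Zsigmondy's theorem this torus contains an element $u\in L$ of prime order $\ell$ such that $\pm q$ has order $n$ modulo $\ell$. As $u$ is conjugate in $L$ to $u^{\pm q}$, this contradicts (C).

Now let $p=2$. Then $s$ is a graph automorphism, and by Sylow's theorem we may assume $s\in U\gamma$, with $\gamma$ standard.

Let $L={\rm PSL}_{2k}^\pm(q)$. Let $T\subset U$ be the unipotent radical of the stabilizer of a $k$-space, isotropic in the unitary case. This is an elementary abelian group of $k\times k$ matrices on which $\gamma$ acts by transposition. Since $s$ and $\gamma$ act alike on the height layers of $T$,
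$$|[T,s]|\ge|[T,\gamma]|=q^{k(k-1)/2}.$$
By (A), $k=q=2$. Then $L$ is $A_8$ or ${\rm PSU}_4(2)$, which we have set aside.

Let $L=E_6^\pm(q)$. Then $s$ normalizes a parabolic subgroup $P$ of type $A_5$ and induces a graph automorphism on its Levi factor. The $P$-conjugates of $s$ generate a group with composition factor ${\rm PSL}_6^\pm(q)$, against (S3).

Let $L=\Omega_{2n}^\pm(q)$ with $n\ge4$. Then $s$ normalizes the stabilizer $P$ of a singular point, and its $P$-conjugates generate $\mathbb F_q^{2n-2}\rtimes{\rm O}_{2n-2}^\pm(q)$. By (S4) the quotient is a symmetric group, hence it is ${\rm O}_6^+(2)\cong S_8$. But then the normal subgroup has rank $6<7$, against (S4).

**3.10** *Suppose finally that $r=2$ and $p$ is odd.*

If $L={\rm PSL}_2(q)$, then $s\in{\rm PGL}_2(q)$ normalizes a Sylow $p$-subgroup by (P), and so inverts it. By (A), $q=p$. An element of order $p$ is conjugate to $(p-1)/2$ of its powers, so (C) leaves only $L=A_5$.

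If $L$ is exceptional, then $s$ is a diagonal automorphism of $E_7(q)$ or a graph automorphism of $E_6^\pm(q)$. By [GLS, Table 4.5.1], $C_L(s)$ has a normal quasisimple subgroup of Lie type $A_7$, $E_6$, $F_4$ or $C_4$, whose centralizer in $C_L(s)$ has odd order. The normal subgroup in (E) has even order, so it must contain this subgroup, against (S3).

There remain the classical groups. Let $V$ be the natural module. In a), b) and d), $s$ is induced by a linear map $\hat s$ whose square is scalar.

a) *Diagonal automorphisms of ${\rm PSL}_n(q)$, $n\ge4$ even.* If $\hat s$ is diagonalizable, let $V_1,V_2$ be its eigenspaces. Otherwise take an invariant decomposition $V=V_1\oplus V_2$ with $\dim V_1=2$. In the abelian unipotent group ${\rm Hom}(V_2,V_1)$, the element $s$ inverts a subspace of dimension at least two. This contradicts (A).

b) *Diagonal automorphisms of ${\rm PSU}_n(q)$, $n\ge4$ even.* Here $\hat s$ is diagonalizable over $\mathbb F_{q^2}$. If its eigenspaces are nondegenerate, it acts nontrivially on a subgroup ${\rm SU}_3(q)$, against (B). Otherwise they are totally isotropic, and $s$ inverts the abelian unipotent radical of the stabilizer of one of them, against (A).

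c) *Graph automorphisms of ${\rm PSL}_n^\pm(q)$, $n\ge4$ even.* Such an involution is given by a symmetric or alternating form on $\mathbb F_q^n$. A nondegenerate subspace of dimension $d\ge3$ gives a subgroup ${\rm SL}_d^\pm(q)$ on which $s$ acts nontrivially. Taking $d=3$ or $d=4$ contradicts (B), unless the form is alternating and $n=4$. This exception is treated in f).

d) *Symplectic groups with $\dim V\ge6$ and orthogonal groups with $\dim V\ge7$.* After applying triality if necessary, $\hat s$ is a similitude. It is self-adjoint or skew-adjoint. So $V$ is an orthogonal sum of invariant subspaces of a common dimension, which is 2 or 4 in the symplectic case and 1 or 2 in the orthogonal case. Hence $s$ acts nontrivially on a proper subgroup ${\rm Sp}_4(q)$, with centre of order two, or $\Omega_6^\pm(q)$. This contradicts (B).

e) *${\rm PSp}_4(q)\cong\Omega_5(q)$, $q\ge5$.* Here $s$ is induced by an orthogonal involution. Its larger eigenspace contains a nonsingular vector $v$ with $v^\perp$ of minus type. So $s$ acts nontrivially on $\Omega_4^-(q)\cong{\rm PSL}_2(q^2)$, against (B).

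f) *The case left in c).* Here $L={\rm P}\Omega_6^\pm(q)$, and $s$ is induced by an orthogonal reflection. It acts nontrivially on a subgroup $\Omega_5(q)$, so $q=3$ by (B). The conjugates of $s$ are the orthogonal reflections in the vectors of one fixed norm. Those fixing a given singular vector generate $\mathbb F_3^4\rtimes R_0$, where $R_0$ is $W(D_4)$ for the plus type and $S_6$ for the minus type. In both cases $R_0$ acts irreducibly, and this contradicts (S4).

**3.11** *Every irreducible reflection group of $M$ is standard.*

We have shown that $\Gamma$ is the Coxeter group $S_m$ or $W(E_6)$. Lift its simple reflections to reflections of $G$. By (1), any two of the lifts satisfy the same relation as their images. So the lifts generate a subgroup mapping isomorphically onto $\Gamma$. By (2) this subgroup is $G$. Since $G$ is not standard, $G=W(E_6)$.

Let $\alpha$ be the central node of the extended Dynkin diagram, and $H$ the mirror of $s_\alpha$. The other six nodes generate $W(A_2)^3$. Let $P$ be its Sylow 3-subgroup. By Lemma 2, $W(A_2)^3$ fixes $M^P$ pointwise.

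The longest element $w_0$ normalizes $P$ and sends $\alpha$ to $-\alpha$. Hence $w_0s_\alpha$ is a product of reflections in roots orthogonal to $\alpha$, and $\chi_H(w_0)=-1$. By Lemma 1 b), $M^P$ meets $H$. A point of the intersection is fixed by $G$, which is the final contradiction.

**3.12** *The fixed point statements.*

Now let $G$ be as in the Theorem. Part i) follows from 3.11 and Lemma 3. Part ii) is contained in the following claim.

*If $W$ is an irreducible reflection subgroup, other than $S_m$ with $m$ not a prime power, then $M^W=M^a$ for some $a\in W$ of prime power order.*

Let $W=S_m$ with $m$ a prime power, permuting $\mathbb Z_m$, and let $a$ be the cycle $i\mapsto i+1$. The involution $\tau:i\mapsto1-i$ inverts $a$. It is a product of disjoint transpositions, one of which is $t=(0\,1)$. So $\chi_H(\tau)=-1$ for the mirror $H$ of $t$. By Lemma 1 b), $W=\langle a,t\rangle$ has a fixed point. In all other cases $W$ has a fixed point by 3.11.

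Since $M^a$ is connected, it now suffices to find an element $a$ of prime power order without nonzero fixed vectors in the reflection representation:

- For $S_m$, take the $m$-cycle.
- If $W$ has nontrivial centre, take a central element of prime order.
- For $W(E_6)$, take a product of three elements of order three, one from each factor of $W(A_2)^3$.
- The remaining groups are the $G(m,m,k)$ with $m,k$ coprime. If an odd prime $p$ divides $m$, take a diagonal element whose entries are primitive $p$-th roots of unity with product 1. Otherwise $k$ is odd, and we take a quarter turn in the first two coordinates and $-1$ in the others.

This proves the claim.

For iii), choose in each factor of $G$ an element as in the claim, or an $m$-cycle if the factor is $S_m$ with $m$ not a prime power. Let $g$ be the product of these elements, and $x$ a fixed point of $g$.

For each prime $p$, the $p$-part of $g$ has the form $g_p=a_1\cdots a_l$. Here the $a_j$ are $p$-elements of mutually orthogonal reflection subgroups $Y_j$, with $M^{a_j}=M^{Y_j}$. For an $m$-cycle, the $a_j$ are the cycles of its $p$-part, and the $Y_j$ are the symmetric groups on their supports.

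The $a_j$ generate a $p$-group, so they have a common fixed point $y$. At $y$ the normal spaces of the sets $M^{Y_j}$ are mutually orthogonal. Hence $M^{g_p}$ and $\bigcap_jM^{Y_j}$ agree near $y$. As $M^{g_p}$ is connected, they are equal.

Thus $x$ is fixed by all the $Y_j$, for all primes $p$. These groups generate $G$, because a subgroup of $S_m$ which is generated by transpositions and contains an $m$-cycle is $S_m$. The Theorem is proved. ∎

*Proof of Corollary 1.* For a periodic diffeomorphism $g$ of a compact manifold, or a periodic automorphism of a complex variety [V], the Euler characteristic of $M^g$ is the Lefschetz number of $g$. Here this number is 1, so iii) applies. The tangent representation at a fixed point gives the embedding in ${\rm U}(n)$. ∎

*Proof of Corollary 2.* By Cartan's lemma, each isotropy group acts linearly in suitable local holomorphic coordinates. Since the quotient is nonsingular, each isotropy group is generated by reflections [ST]. Every element of prime power order lies in an isotropy group, so $G$ is generated by reflections and i) applies.

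For a polynomial covering, Corollary 1 gives a fixed point, and Cartan's lemma describes the germ there. Conversely, the quotient of $\mathbb C^n$ by a reflection subgroup of ${\rm U}(n)$ is $\mathbb C^n$ [ST]. ∎

## 4. Some comments on the hypotheses

Some restriction on the homology of $M$ is needed, since every finite group is generated by reflections of a suitable Riemann surface.

The almost complex structure and the codimension are both essential in iii). The group $A_5$ acts on the Poincaré homology sphere with exactly one fixed point [Br, section I.8]. Removing an invariant ball gives a compact acyclic 3-manifold $N$ without a global fixed point, on which every nontrivial element has a fixed point set of real codimension two. The unit disk bundle of $TN$ is compact and acyclic and carries an invariant almost complex structure. On it every nontrivial element has a fixed point set of complex codimension two, and there is still no global fixed point.

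For holomorphic actions on $\mathbb C^n$ the Lefschetz formula is not available, and we have not decided whether the hypothesis of iii) can be dropped. By ii), only products of several factors and the symmetric groups of degree other than a prime power are in doubt.

The group $A_5$ in the example is itself a linear rotation group, so part i) may survive without a complex structure.

**Question.** Let a finite group act smoothly on a compact acyclic $n$-manifold, and suppose that it is generated by elements with fixed point sets of real codimension two. Is it isomorphic to a subgroup of ${\rm SO}(n)$ generated by rotations?
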